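\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the isothermal alignment limit]{A short proof of the isothermal hydrodynamic limit for kinetic flocking with nonlinear velocity alignment}
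\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shvydkoy and Tan proved that a kinetic flocking model with nonlinear velocity alignment and strong local Fokker--Planck relaxation converges, at rate $O(\e)$ in relative entropy, to an isothermal Euler system whose alignment law is a Gaussian average of the kinetic one. We give a short proof of their theorem. The nonlinear term is controlled by completing a square and integrating by parts once against a Maxwellian centered at the limiting velocity. The proof needs no logarithmic Sobolev inequality, no splitting into regions, and no preliminary estimates uniform in $\e$. It also shows that the alignment law need not be monotone.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit $\e\to0$ in the kinetic flocking equation
\begin{equation}\label{e:kin}
 \p_tf_\e+v\cdot\n_xf_\e+\n_v\cdot\big(F(f_\e)f_\e\big)
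 =\frac1\e\n_v\cdot\big[(v-u_\e)f_\e+\s\n_vf_\e\big],
\end{equation}
posed for $x\in\Omega=\T^d$ and $v\in\R^d$, at a fixed temperature $\s>0$. The moments and the force are
\[
 \rho_\e=\int_{\R^d}f_\e\dd v,\qquad
 \rho_\e u_\e=\int_{\R^d}vf_\e\dd v,\qquad
 F(f)(x,v)=\int_{\Omega\times\R^d}\phi(x-x')\Phi(v'-v)f(x',v')\dd x'\dd v'.
\]
With $\Phi(z)=z$, the force is that of the Cucker--Smale model \cite{CS,HT}. The main nonlinear example is the $p$-alignment law $\Phi(z)=|z|^{p-2}z$, $p>2$.

Let $\gamma_\theta(z)=(2\pi\theta)^{-d/2}e^{-|z|^2/2\theta}$. The right-hand side of \eqref{e:kin} drives $f_\e$ toward a local Maxwellian
\[
 \mu(t,x,v)=\rho(t,x)\,\gamma_\s\big(v-u(t,x)\big),
\]
whose parameters are expected to solve
\begin{equation}\label{e:euler}
 \begin{cases}
 \,\p_t\rho+\n_x\cdot(\rho u)=0,\\[1mm]
 \,\p_t(\rho u)+\n_x\cdot(\rho u\otimes u)+\s\n_x\rho=\rho A_\Psi[\rho,u],
 \end{cases}
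\end{equation}
where
\[
 A_\Psi[\rho,u](x)=\int_\Omega\phi(x-x')\Psi\big(u(x')-u(x)\big)\rho(x')\dd x',
 \qquad \Psi=\Phi*\gamma_{2\s}.
\]

Karper, Mellet and Trivisa \cite{KMT} justified this limit for the linear law, where $\Psi=\Phi$. The pressureless limit $\s=0$ is due to Figalli and Kang \cite{FK} for the linear law and to Black and Tan \cite{BT} for nonlinear laws. The averaged law $\Psi$ was identified formally in \cite{BT}. Shvydkoy and Tan \cite[Theorems 1.1 and 2.3]{ST} then proved the following result, under a version of (H1) that also requires $\Phi$ to be monotone. The relative entropy $\cH$ and the hypotheses are defined in Section~\ref{s:hyp}.

\begin{theorem}[Isothermal limit]\label{t:intro}
Under \textup{(H1)--(H3)}, admissible weak solutions of \eqref{e:kin} with $0<\e\le1$ satisfy
\[
 \sup_{0\le t\le T}\cH(f_\e|\mu)(t)\le C_T\,\e .
\]
\end{theorem}

The difficulty is a term that is quadratic in $f_\e$ and whose kernel grows like $|v'-v|^p$, while the entropy controls only two velocity moments. In \cite{ST} this term is compared with its value on the Maxwellian $\rho_\e\gamma_\s(v-u_\e)$. Since $u_\e$ is unbounded, the pairs $(x,x')$ are divided into two sets. Coercivity and Jensen's inequality handle one set. The other is handled by the monotonicity of $\Psi$, a one-sided entropy inequality due to Y.-P.~Choi \cite[Lemma 5.2]{ST}, and the Gaussian logarithmic Sobolev inequality.

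We compare instead with
\[
 \nu=\rho_\e\,\gamma_\s(v-u),
\]
which has the kinetic density and the \emph{limiting} velocity. As $u$ is bounded, the Gaussian moments are bounded at every pair of points. Moreover, the kernel $K$ of the quadratic term is the Gaussian divergence of an explicit vector field that has mean zero under $\nu\otimes\nu$. With $G=\sqrt{f_\e\otimes f_\e}$ and $N=\sqrt{\nu\otimes\nu}$, we write
\[
 KG^2=K(G-N)^2+K(2G-N)N.
\]
The first term is controlled by the relative entropy, because $K$ is bounded above. The second carries a Gaussian factor, and one integration by parts bounds it in terms of the Fisher information and the relative entropy. The outcome is a closed Gr\"onwall inequality, so no separate a priori estimates are needed. The only inequality from information theory that we quote is the Csisz\'ar--Kullback inequality.

Several ingredients come from earlier work. The relative entropy method goes back to Yau \cite{Y}. From \cite{ST} we take the class of solutions, the splitting of $\cH$ into the free energy and a macroscopic correction, the use of a symmetrized kernel, and the treatment of the density mismatch in $A_\Psi$. The observation that an upper bound on the kernel and its Gaussian moments suffice is Choi's, as reported in \cite{ST}. The stress is estimated as in \cite[Lemma 4.8]{KMT}. Expanding the square root of a density around equilibrium is a familiar device, both in hydrodynamic limits of the Boltzmann equation \cite{GSR} and in eigenvalue bounds for perturbed reversible generators \cite[Appendix 3]{KL}. The contribution of this note is the choice of $\nu$ and the resulting identity \eqref{e:key}, which replaces the remainder analysis of \cite[Section 5]{ST}.

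Section~\ref{s:hyp} contains the precise statement, and Section~\ref{s:bounds} lists the quantities controlled by the relative entropy. We derive the relative entropy inequality in Section~\ref{s:dyn}, estimate the nonlinear term in Section~\ref{s:pair}, and conclude in Section~\ref{s:proof}.

\subsection*{Notations}
The torus has unit volume. A prime means evaluation at $(x',v')$, so that $f'=f(t,x',v')$ and $u'=u(t,x')$, and $\phi$ stands for $\phi(x-x')$. Unless a domain is shown, $\int$ is taken over $\Omega\times\R^d$ and $\iint$ over $(\Omega\times\R^d)^2$, with respect to Lebesgue measure. The norm of $L^2((\Omega\times\R^d)^2)$ is $\|\cdot\|$. We set $(\n u)_{ij}=\p_{x_j}u_i$ and
\[
 c=v-u,\qquad a=u_\e-u,\qquad w=v'-v,\qquad b=u'-u,
\]
so that $c'-c=w-b$. Constants denoted by $C$ depend only on $d$, $\s$, $\|\phi\|_{L^\infty}$, the constants in (H1), and the suprema of $|u|$ and $|\n u|$ over $[0,T]\times\Omega$.

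\section{Hypotheses and statement of the result}\label{s:hyp}

\subsection{Entropy quantities and admissible solutions}
For probability densities $f,\eta$ on $\Omega\times\R^d$, let
\[
 \cH(f|\eta)=\s\int f\log\frac f\eta .
\]
The Csisz\'ar--Kullback inequality states that $\cH(f|\eta)\ge\frac\s2\|f-\eta\|_{L^1}^2$. In particular, $\cH\ge0$. We put $u_\e=0$ where $\rho_\e=0$, and define
\begin{align*}
 \cE(f)&=\int\Big(\s f\log f+\frac12|v|^2f\Big),&
 \cI(f_\e)&=\int\frac{|\s\n_vf_\e+(v-u_\e)f_\e|^2}{f_\e},\\
 \cD_\Phi(f)&=\frac12\iint\phi\;w\cdot\Phi(w)\,ff',&
 \cQ_\Phi(f)&=\iint\phi\;(\n\cdot\Phi)(w)\,ff'.
\end{align*}
For a density with finite second moment, $\cI(f_\e)<\infty$ is equivalent to $\n_v\sqrt{f_\e}\in L^2$, and then
\begin{equation}\label{e:J}
 \cI(f_\e)=\int|J|^2,\qquad J:=2\s\n_v\sqrt{f_\e}+(v-u_\e)\sqrt{f_\e}.
\end{equation}
We use the solution class of \cite[Definition 2.1]{ST}.

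\begin{definition}\label{d:adm}
A weakly continuous curve of probability densities $f_\e(t)$, $0\le t\le T$, with $f_\e(0)=f_\e^0$ and with finite free energy $\cE$ and second velocity moment, is an \emph{admissible weak solution} of \eqref{e:kin} if the following hold. The functions $\cI(f_\e)$, $\cD_\Phi(f_\e)$, $\cQ_\Phi(f_\e)$ belong to $L^1(0,T)$. For all $\varphi\in C_c^\infty([0,T)\times\Omega\times\R^d)$,
\begin{equation}\label{e:weak}
 \int_0^T\!\!\int f_\e\Big(\p_t\varphi+v\cdot\n_x\varphi+F(f_\e)\cdot\n_v\varphi
 +\frac1\e(u_\e-v)\cdot\n_v\varphi+\frac\s\e\Delta_v\varphi\Big)\dd t
 +\int f_\e^0\,\varphi(0)=0.
\end{equation}
For all $t\in[0,T]$,
\begin{equation}\label{e:free}
 \cE(f_\e(t))+\frac1\e\int_0^t\cI(f_\e)\dd\tau
 \le\cE(f_\e^0)+\int_0^t\big(\s\cQ_\Phi(f_\e)-\cD_\Phi(f_\e)\big)\dd\tau.
\end{equation}
\end{definition}

\subsection{Hypotheses}

\subsubsection*{\textnormal{\textbf{(H1)}} Kernel and alignment law}
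The kernel $\phi$ is bounded, even and nonnegative. The law $\Phi\in C^1(\R^d;\R^d)$ is odd, and for some $p\ge2$ and $\kappa,C_1>0$,
\begin{equation}\label{e:H1}
 |\Phi(z)|\le C_1(1+|z|^{p-1}),\qquad
 |\n\Phi(z)|\le C_1(1+|z|^{p-2}),\qquad
 z\cdot\Phi(z)\ge\kappa|z|^p-C_1.
\end{equation}
It follows that $\Psi$ is odd and locally bounded. Hence $|b|+|\Psi(b)|\le C$ under the next hypothesis.

\subsubsection*{\textnormal{\textbf{(H2)}} Limiting solution}
The pair $(\rho,u)$ is a smooth solution of \eqref{e:euler} on $[0,T]\times\Omega$, with $\rho>0$ and $\int_\Omega\rho\dd x=1$.

\subsubsection*{\textnormal{\textbf{(H3)}} Initial data}
For some $C_0$ independent of $\e$, we have $\cH(f_\e^0|\mu(0))\le C_0\e$.

\medskip
The hypotheses of \cite{ST} imply these. Indeed, the last inequality in \eqref{e:H1} is their coercivity condition with reference velocity zero. Since monotonicity is not assumed, (H1) also allows laws such as $\Phi(z)=(|z|^2-1)z$. Existence of admissible solutions is a separate question, treated for monotone laws in \cite[Theorem 2.2]{ST}. We do not use or extend that result.

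\subsection{Statement of the main result}
The following theorem contains Theorem~\ref{t:intro} and \cite[Theorem 2.3]{ST}.

\begin{theorem}\label{t:main}
Assume \textup{(H1)} and \textup{(H2)}. Let $0<\e\le1$, and let $f_\e$ be an admissible weak solution on $[0,T]$. Then, for every $t\in[0,T]$,
\begin{equation}\label{e:main}
 \cH(f_\e|\mu)(t)+\frac1{2\e}\int_0^t\cI(f_\e)\dd\tau
 \le e^{Ct}\big(\cH(f_\e^0|\mu(0))+\e\big).
\end{equation}
If \textup{(H3)} also holds, there is $C_T$ independent of $\e$ such that
\begin{gather}
 \sup_{0\le t\le T}\cH(f_\e|\mu)+\frac1{2\e}\int_0^T\cI(f_\e)\dd t\le C_T\,\e,\label{e:rate}\\
 \sup_{0\le t\le T}\Big(\|f_\e-\mu\|_{L^1}+\|\rho_\e-\rho\|_{L^1}+\|\rho_\e u_\e-\rho u\|_{L^1}\Big)\le C_T\sqrt\e.\label{e:L1}
\end{gather}
\end{theorem}

From now on $\e$ is fixed, and we abbreviate $f=f_\e$, $\cH=\cH(f_\e|\mu)$ and $\cI=\cI(f_\e)$.

\section{Bounds by the relative entropy}\label{s:bounds}

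Recall that $\nu=\rho_\e\gamma_\s(c)$, and set $G=\sqrt{ff'}$ and $N=\sqrt{\nu\nu'}$.

\begin{lemma}\label{l:static}
At every time,
\[
 \int_\Omega\rho_\e|a|^2\dd x\le2\cH,\qquad
 \int|c|^2f\le4\cH+2\s d,\qquad
 \|\rho_\e-\rho\|_{L^1}^2\le\frac2\s\cH,\qquad
 \|G-N\|^2\le\frac2\s\cH.
\]
\end{lemma}

\begin{proof}
For a positive probability density $\eta$, the inequality $\cH(f|\eta)\ge0$ reads $\s\int f\log(\eta/\mu)\le\cH$. The choices $\eta=\rho\gamma_\s(c-a)$ and $\eta=\rho\gamma_{2\s}(c)$ give, respectively,
\[
 \s\log\frac\eta\mu=c\cdot a-\frac12|a|^2
 \qquad\text{and}\qquad
 \s\log\frac\eta\mu=\frac14|c|^2-\frac{\s d}2\log2.
\]
Since $\int_{\R^d}cf\dd v=\rho_\e a$, the first two bounds follow. The third follows from $\|\rho_\e-\rho\|_{L^1}\le\|f-\mu\|_{L^1}$ and the Csisz\'ar--Kullback inequality. For the last, let $\alpha=\int\sqrt{f\nu}$. By Jensen's inequality,
\[
 \|G-N\|^2=2(1-\alpha^2)\le-4\log\alpha\le\frac2\s\cH(f|\nu),
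\]
and $\cH-\cH(f|\nu)=\s\int_\Omega\rho_\e\log(\rho_\e/\rho)\dd x\ge0$.
\end{proof}

\section{The relative entropy inequality}\label{s:dyn}

The evolution of $\cH$ is governed by two vector fields,
\[
 X=\phi\,\big(\Phi(w)-\Psi(b)\big),\qquad
 Y=A_\Psi[\rho_\e,u]-A_\Psi[\rho,u]-(\n u)c.
\]
They define a pair term and a local term:
\begin{align}
 \cP&=\iint Kff',\qquad K=\frac12(c-c')\cdot X-\s\n_v\cdot X,\label{e:P}\\
 \cL&=\int(c\cdot Y-\s\n_v\cdot Y)f.\notag
\end{align}
Written out, the kernel is
\begin{equation}\label{e:K}
 K=\phi\Big[\s(\n\cdot\Phi)(w)-\frac12(w-b)\cdot\big(\Phi(w)-\Psi(b)\big)\Big].
\end{equation}

\begin{lemma}\label{l:dyn}
The function $\cH$ is bounded on $[0,T]$, and for every $t\in[0,T]$,
\begin{equation}\label{e:dyn}
 \cH(t)+\frac1\e\int_0^t\cI\dd\tau\le\cH(0)+\int_0^t(\cL+\cP)\dd\tau.
\end{equation}
\end{lemma}

\begin{proof}
We first check integrability; the bounds in this paragraph may depend on $\e$. By \eqref{e:free}, $\cE(f)$ is bounded above on $[0,T]$. Since $\cH(f|\gamma_{2\s})\ge0$ gives $\frac14\int|v|^2f\le\cE(f)+C$, the second moment is bounded too. By \eqref{e:H1} and the integrability of $\cD_\Phi(f)$, we have $\int_0^T\iint\phi\,(1+|w|^p)ff'\dd t<\infty$. Thus $F(f)f$, $Kff'$ and the other integrands below are integrable in all variables.

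The function $\ell=\s\log\mu+\frac12|v|^2$ is affine in $v$, with $\n_v\ell=u$, and
\begin{equation}\label{e:split}
 \cH=\cE(f)-\int f\ell .
\end{equation}
In particular, $\cH$ is bounded. Test \eqref{e:weak} with $\theta(t)\chi(v/R)\ell$, where $\theta\in C_c^\infty([0,T))$ and $\chi$ is a smooth cutoff equal to $1$ near the origin, and let $R\to\infty$. Dominated convergence applies, because $\n_v(\chi(v/R)\ell)$ is bounded uniformly in $R$ and $\Delta_v(\chi(v/R)\ell)=O(1/R)$. The terms of order $1/\e$ vanish in the limit, since $\int_{\R^d}(u_\e-v)f\dd v=0$. Therefore
\begin{equation}\label{e:ell}
 \int f\ell\,\Big|_0^t=\int_0^t\!\!\int f\big[(\p_t+v\cdot\n_x)\ell+u\cdot F(f)\big]\dd\tau.
\end{equation}
This holds for every $t$, as weak continuity and the second moment bound make $\int f\ell$ continuous in time.

Writing $v=u+c$ in \eqref{e:euler} gives
\[
 (\p_t+v\cdot\n_x)\log\rho=-\n\cdot u+c\cdot\n\log\rho,\qquad
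 (\p_t+v\cdot\n_x)u=A_\Psi[\rho,u]-\s\n\log\rho+(\n u)c.
\]
The derivatives of $\ell$ in $t$ and $x$ are $\p\ell=\s\,\p\log\rho+c\cdot\p u$. Hence
\[
 (\p_t+v\cdot\n_x)\ell=c\cdot A_\Psi[\rho,u]+c\cdot(\n u)c-\s\n\cdot u
 =c\cdot A_\Psi[\rho_\e,u]-(c\cdot Y-\s\n_v\cdot Y).
\]
Subtracting \eqref{e:ell} from \eqref{e:free}, we obtain \eqref{e:dyn} with $\cP$ replaced by
\[
 \s\cQ_\Phi(f)-\cD_\Phi(f)-\iint\phi\,\big[u\cdot\Phi(w)+c\cdot\Psi(b)\big]ff'.
\]
Exchanging $(x,v)$ and $(x',v')$ changes the signs of $\Phi(w)$ and $\Psi(b)$. So the last bracket may be replaced by $-\frac12[b\cdot\Phi(w)+(w-b)\cdot\Psi(b)]$, and by \eqref{e:K} the whole expression equals $\cP$.
\end{proof}

In the next two lemmas we fix a time at which $\cI$ and $\cD_\Phi(f)$ are finite. Almost every time has this property.

\begin{lemma}\label{l:local}
We have $\cL\le C\cH+C\sqrt{(1+\cH)\,\cI}$.
\end{lemma}

\begin{proof}
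By \eqref{e:J}, $\s\n_vf+cf=J\sqrt f+af$. Integration by parts in $v$ yields
\[
 \cL=\int Y\cdot J\sqrt f
 +\int_\Omega\rho_\e\,a\cdot\big(A_\Psi[\rho_\e,u]-A_\Psi[\rho,u]-(\n u)a\big)\dd x.
\]
By Lemma~\ref{l:static}, $|A_\Psi[\rho_\e,u]-A_\Psi[\rho,u]|\le C\|\rho_\e-\rho\|_{L^1}\le C\sqrt\cH$, and so $\int|Y|^2f\le C(1+\cH)$. Now apply the Cauchy--Schwarz inequality to both integrals and use $\int_\Omega\rho_\e|a|^2\dd x\le2\cH$.
\end{proof}

\section{Control of the pair term}\label{s:pair}

\begin{lemma}\label{l:pair}
We have $\cP\le C\cH+C\sqrt\cI$.
\end{lemma}

\begin{proof}
We use three properties of $K$ and $X$. First, \eqref{e:K}, \eqref{e:H1} and $|b|+|\Psi(b)|\le C$ give
\begin{equation}\label{e:upper}
 K\le\phi\Big[-\frac\kappa2|w|^p+C(1+|w|^{p-1})\Big]\le C.
\end{equation}
Next, for fixed $(x,x')$ and under the density $\gamma_\s(c)\gamma_\s(c')$, the variable $w=b+c'-c$ is Gaussian with mean $b$ and covariance $2\s$ times the identity. The definition of $\Psi$ and the growth bound on $\Phi$ therefore give
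\begin{equation}\label{e:gauss}
 \int_{\R^{2d}}XN^2\dd v\dd v'=0,\qquad
 \int_{\R^{2d}}|X|^2N^2\dd v\dd v'\le C\rho_\e\rho_\e'.
\end{equation}

Now put $W=2G-N$, so that $ff'=(G-N)^2+WN$. Exchanging $(x,v)$ and $(x',v')$ preserves $WN$ and changes the sign of $X$. In the integral of $KWN$ we may thus replace $\frac12(c-c')$ by $c$ in \eqref{e:P}. Since $\s\n_vN=-\frac12cN$, integration by parts in $v$ gives
\[
 \iint KWN=\iint(c\cdot X-\s\n_v\cdot X)\,WN
 =\iint X\cdot\Big(\s\n_vW+\frac12cW\Big)N.
\]
These steps are justified because $W$, $cW$, $\n_vW$ lie in $L^2$, and so do $XN$, $|c||X|N$, $|\n_vX|N$, by the Gaussian decay of $N$. The operator $\s\n_v+\frac12c$ annihilates $N$, so by \eqref{e:J},
\[
 \s\n_vW+\frac12cW=\big(2\s\n_v\sqrt f+c\sqrt f\,\big)\sqrt{f'}=J\sqrt{f'}+aG.
\]
Finally, $a$ does not depend on the velocities, so $\iint a\cdot XN^2=0$ by \eqref{e:gauss}. Subtracting this zero, we arrive at the identity
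\begin{equation}\label{e:key}
 \cP=\iint K\,(G-N)^2+\iint XN\cdot J\sqrt{f'}+\iint(a\cdot X)N\,(G-N).
\end{equation}
By \eqref{e:upper}, the Cauchy--Schwarz inequality and \eqref{e:gauss},
\[
 \cP\le C\|G-N\|^2+C\sqrt\cI+C\Big(\int_\Omega\rho_\e|a|^2\dd x\Big)^{1/2}\|G-N\|.
\]
The first and last terms are at most $C\cH$, by Lemma~\ref{l:static}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

By Lemmas~\ref{l:local} and~\ref{l:pair}, Young's inequality and $\e\le1$, at almost every time
\[
 \cL+\cP\le C\cH+C\sqrt{(1+\cH)\,\cI}\le\frac1{2\e}\cI+C(\cH+\e).
\]
By Lemma~\ref{l:dyn}, the bounded function $y(t)=\e+\cH(t)+\frac1{2\e}\int_0^t\cI\dd\tau$ then satisfies
\[
 y(t)\le y(0)+C\int_0^ty\dd\tau .
\]
Gr\"onwall's lemma gives \eqref{e:main}, and \eqref{e:rate} follows under (H3). The Csisz\'ar--Kullback inequality and Lemma~\ref{l:static} give
\[
 \|\rho_\e-\rho\|_{L^1}\le\|f_\e-\mu\|_{L^1}\le C\sqrt\cH,\qquad
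 \|\rho_\e u_\e-\rho u\|_{L^1}\le\int_\Omega\rho_\e|a|\dd x+\|u\|_{L^\infty}\|\rho_\e-\rho\|_{L^1}\le C\sqrt\cH,
\]
which proves \eqref{e:L1}. \qed

\end{document}
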